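\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Comb}{Comb}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Realization spaces of conic-line arrangements and\\ Zariski tuples with isomorphic complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
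For every $N\ge2$ we construct a combinatorial type of conic-line arrangements whose realization space has exactly $N$ connected components. The components have pairwise different embedded topology, yet they contain curves whose complements are isomorphic algebraic surfaces with free abelian fundamental group. We prove that the least degree in which this happens is of order $N$. If only the free abelian fundamental groups are required to be isomorphic, the least degree is of order $\log N$.
\end{abstract}

\section{Introduction}

A \emph{conic-line arrangement} is a reduced curve $\mcC$ in the complex projective plane $\PP^2$ whose components are lines and smooth conics. We are interested in its \emph{embedded topology}, that is, in the pair $(\PP^2,\mcC)$ up to homeomorphism. As all branches are smooth, the \emph{combinatorial type} of $\mcC$ records the degrees of the components and, for each singular point, the components through it with their pairwise local intersection numbers. The curves of a given type form a quasi-projective variety, its \emph{realization space}. Two curves of the same type with different embedded topology form a \emph{Zariski pair} (see \cite{survey}). The pair is \emph{$\pi_1$-equivalent} if the two complements have isomorphic fundamental groups. Two questions arise:
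\begin{enumerate}
\item How many connected components can a realization space have?
\item How similar can the complements of the curves in a Zariski pair be?
\end{enumerate}

Amram, Bannai, Shirane, Sinichkin and Tokunaga \cite[Theorem 1.1]{ABSST} found a type of conic-line arrangements of degree $7$ whose realization space has exactly two components. These give a $\pi_1$-equivalent Zariski pair with group $\ZZ^3$. Further types of degree $7$ with two components were found in \cite{BTY}, and other Zariski pairs of conic-line arrangements appear in \cite{BGS,BMSTY}. Large Zariski tuples of conic arrangements were constructed in \cite{BT}, but they are separated by dihedral covers, hence by their groups. The large $\pi_1$-equivalent tuples of \cite{ACM,Sh17} have a component whose degree grows with the size of the tuple.

On the second question, Guerville-Ball\'e \cite{GB} obtained Zariski pairs of line arrangements with homotopy equivalent complements. Among general plane curves, Zariski pairs with homeomorphic complements were found by Artal, Carmona and Cogolludo \cite{ACC} and by Artal and Cogolludo \cite{AC}.

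For a combinatorial type of conic-line arrangements with realization space $\mcR$, consider the following properties.
\begin{enumerate}
\item[(a)] $\mcR$ has exactly $N$ connected components.
\item[(b)] The group $\pi_1(\PP^2\setminus\mcC)$ is free abelian for all $\mcC\in\mcR$, and any two curves in different components of $\mcR$ form a $\pi_1$-equivalent Zariski pair.
\item[(c)] For every $\mcC\in\mcR$, each component of $\mcR$ contains a curve $\mcC'$ such that $\PP^2\setminus\mcC$ and $\PP^2\setminus\mcC'$ are isomorphic as algebraic varieties.
\end{enumerate}
The theorem of \cite{ABSST} provides (a) and (b) for $N=2$. We obtain all three properties for all $N$, and we determine the order of magnitude of the degree that is needed.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that the following holds for every $N\ge2$.
\begin{enumerate}
\item[\rm(1)] There is a combinatorial type of conic-line arrangements of degree at most $cN$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}. Every type with these three properties has degree at least $N/c$.
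\item[\rm(2)] There is a combinatorial type of conic-line arrangements of degree at most $76\log_2(2N+1)+32$ satisfying {\rm(a)} and {\rm(b)}. Every type with property {\rm(a)} has degree at least $(\log_2N)/c$.
\end{enumerate}
\end{thm}

Our arrangements consist of the line at infinity, one further line, and parabolas with parallel axes. The isomorphisms in (c) are induced by maps $(x,y)\mapsto(x,y-f(x))$ with $\deg f\le 2$. The constants are not optimized, and for $N=2$ our degrees are much larger than $7$. The lower bound in (1) uses the commutativity of the group; we do not determine the least degree when non-abelian groups are allowed.

We encode a system of monomial equations in the incidences of an arrangement, in the spirit of Mn\"ev's universality theorem \cite{Mnev}. The solution of the system is read off from the topology by a form of the linking invariant of \cite{AFG,GM}, which was applied to curves meeting a triangle in \cite{ACM,GV}. The idea of breaking a combinatorial symmetry in a way that the complement does not detect goes back to \cite{ACC,AC}, where Cremona transformations are used, and to \cite{GB}. To keep the group abelian, we let the curve degenerate to two line arrangements, each of which supplies a part of the commutation relations.

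Section \ref{sec:construction} contains the construction. In Section \ref{sec:realization} we cover the realization space by connected families and compare their complements. In Section \ref{sec:linking} we separate these families topologically, and in Section \ref{sec:groups} we compute the fundamental groups. Together these sections prove the existence statements of Theorem \ref{thm:main}. The lower bounds are proved in Section \ref{sec:bounds}.

We use two standard facts freely (see \cite{survey,Sh24}). The embedded topology is constant in a connected family of curves of constant combinatorial type, and a homeomorphism $(\PP^2,\mcC)\to(\PP^2,\mcC')$ induces an isomorphism of combinatorial types.

\section{Construction of curves}\label{sec:construction}

\subsection{Systems of monomial equations}

\begin{Def}
A \emph{system} $S$ consists of a finite set $I$ of letters, a marked letter $z_0\in I$, and a finite set $W$ of words $z_1^{\eps_1}\cdots z_l^{\eps_l}$ with $l\ge2$, $z_j\in I$ and $\eps_j=\pm1$. Words need not be reduced, and they are compared symbol by symbol. A \emph{solution} is a map $\xi\colon I\to\CC^*$ with $w(\xi)=1$ for all $w\in W$. It is \emph{admissible} if $\xi(z)\neq1$ for all $z\in I$. We require that there be only finitely many solutions, and that the set $\Sol(S)$ of admissible ones be non-empty.
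\end{Def}

In particular, every letter occurs in some word. Let $\|S\|$ be the total length of the words, and let $\Aut(S)$ be the group of permutations of $I$ that preserve $W$. Let $G_S$ be the group of permutations of $\Sol(S)$ generated by the inversion $\xi\mapsto1/\xi$ and the maps $\xi\mapsto\xi\circ g$ with $g\in\Aut(S)$. Define $G_S^0\subset G_S$ in the same way, using only those $g$ that fix $z_0$.

\begin{lemma}\label{lem:log}
Let $N\ge2$ and $m=\lfloor\log_2(2N+1)\rfloor$. There is a system with $|I|=|W|=m+1$ and $\|S\|\le4m+1$ such that $G_S^0$ has exactly $N$ orbits.
\end{lemma}

\begin{proof}
Let $2N+1=\sum_{k\in B}2^k$ be the binary expansion. Take the letters $z_0,\dots,z_m$, the words $z_kz_kz_{k+1}^{-1}$ for $0\le k<m$, and the word $\prod_{k\in B}z_k$. A solution is determined by $\zeta=\xi(z_0)$, which is an arbitrary $(2N+1)$-th root of unity. It is admissible if and only if $\zeta\ne1$. The orbits of $G_S^0$ are the pairs $\{\zeta,\zeta^{-1}\}$.
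\end{proof}

\begin{lemma}\label{lem:linear}
For every $N\ge2$ there is a system with $\|S\|=O(N)$ such that $G_S$ is transitive and $G_S^0$ has exactly $N$ orbits.
\end{lemma}

\begin{proof}
Let $k\ge0$ be the largest integer with $3k(3k+1)\le N$. Write
\[
N=(3k+1)n_1+h_1\quad\text{with }0\le h_1\le3k,\qquad\text{and put}\quad n_2=2k+1,\quad h_2=k.
\]
Then $0\le h_\nu\le n_\nu$ and $1\le n_\nu=O(\sqrt N)$ for $\nu=1,2$. The letters are
\[
\Omega;\qquad X_{\nu,i},\ A_{\nu,i},\ Y_{\nu,i,j}\quad(\nu=1,2;\ i,j\in\ZZ/n_\nu,\ j\ne i);\qquad
P_{ij},\ Q_{ij}\quad(i\in\ZZ/n_1,\ j\in\ZZ/n_2).
\]
The marked letter is $P_{00}$. Abbreviate $[z_1,\dots,z_m]=(z_1\Omega)\cdots(z_m\Omega)\Omega$ and $\langle z\rangle=zz^{-1}$. The words are the following, for all values of the indices:
\begin{enumerate}
\item[(W1)] $zzz$ for every letter $z$;
\item[(W2)] $[X_{\nu,i},X_{\nu,i+1},\dots,X_{\nu,i+n_\nu-1}]$ and $[X_{\nu,i},X_{\nu,j},Y_{\nu,i,j}]$;
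\item[(W3)] $[A_{\nu,i},X_{\nu,i+h_\nu},\dots,X_{\nu,i+n_\nu-1}]$, with $n_\nu-h_\nu$ letters $X$;
\item[(W4)] $\langle X_{\nu,i}\rangle\langle X_{\nu,i+1}\rangle$;
\item[(W5)] $P_{ij}Q_{ij}R_{ij}$ and $Q_{ij}P_{ij}R_{ij}$, where $R_{ij}=A_{1,i}^{-1}A_{2,j}^{-1}\langle\Omega\rangle\langle X_{1,i}\rangle\langle X_{2,j}\rangle$.
\end{enumerate}
Their total length is $O((n_1+n_2)^2)=O(N)$.

By (W1) there are finitely many solutions, and the values of an admissible solution $\xi$ are primitive cube roots of unity. Call $z$ \emph{true} if $\xi(z)=\xi(\Omega)$. The equation $[z_1,\dots,z_m]=1$ says that the number of true letters in the list is $1$ modulo $3$. Hence (W2) says that for each $\nu$ exactly one letter $X_{\nu,i_\nu}$ is true, and it determines the letters $Y$. Then (W3) says that $A_{\nu,i}$ is true exactly when $i_\nu-i\in\{0,\dots,h_\nu-1\}$. The words (W4) impose nothing. Finally, (W5) says that $\xi(P_{ij}),\xi(Q_{ij})$ are $\xi(A_{1,i}),\xi(A_{2,j})$ in some order. Thus an admissible solution amounts to a free choice of $\xi(\Omega)$, of $(i_1,i_2)$, and of this order for each $(i,j)$ with $\xi(A_{1,i})\ne\xi(A_{2,j})$.

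The group $\Aut(S)$ contains the translations of the indices by $\ZZ/n_1\times\ZZ/n_2$ and each transposition $P_{ij}\leftrightarrow Q_{ij}$. So $G_S$ is transitive.

An automorphism fixing $P_{00}$ fixes the word $P_{00}Q_{00}R_{00}$, hence $\Omega$, $X_{1,0}$ and $X_{2,0}$. By (W4) it then fixes every $X_{\nu,i}$. Therefore $G_S^0$ preserves $(i_1,i_2)$ and the truth value of $P_{00}$. These data determine the orbit, as one sees by using the inversion and the transpositions with $(i,j)\neq(0,0)$. A pair $(i_1,i_2)$ gives two orbits if exactly one of $A_{1,0},A_{2,0}$ is true, and one orbit otherwise. The number of orbits is therefore
\[
n_1n_2+h_1(n_2-h_2)+(n_1-h_1)h_2=(3k+1)n_1+h_1=N.\qedhere
\]
\end{proof}

\subsection{Two bipartite graphs}

Fix a system $S$. We define two bipartite graphs $\Gamma$ and $\Gamma'$, with black and white vertices. They have disjoint vertex sets and the same edge set $E$. A word $w=z_1^{\eps_1}\cdots z_l^{\eps_l}$ contributes the \emph{grid edges} $(w,a,i)$, with \emph{row} $a\in\{0,1,2,3\}$ and \emph{column} $i\in\{1,\dots,2l\}$.
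\begin{itemize}
\item For each letter $z$, the graph $\Gamma$ has two black vertices $v_z^+,v_z^-$, called \emph{poles}. The edges $(w,0,2j-1)$ and $(w,0,2j)$ join one new white vertex to $v_{z_j}^{-\eps_j}$ and $v_{z_j}^{\eps_j}$, respectively.
\item For $a=1,2,3$, the edges $(w,a,1),\dots,(w,a,2l)$ form, in this order, a cycle in $\Gamma$ on new vertices. The first two edges share a white vertex.
\item For each $i$, the edges $(w,0,i),\dots,(w,3,i)$ form, in this order, a cycle in $\Gamma'$ on new vertices. The first two edges share a black vertex. For $i=1$ we call this vertex $v_w$.
\item We attach further edges, called \emph{tags}: one at each $v_z^+$, two at each $v_z^-$, and three at each $v_w$. A tag ends at a new white vertex, and in the other graph it is an isolated edge. The tag at $v_z^+$ is denoted by $e_z$.
\end{itemize}
Both graphs are simple, white vertices have valency at most $2$, and $|E|=8\|S\|+3|I|+3|W|$. The group $\Aut(S)$ acts on both graphs. The four edges of a column lie in four different components of $\Gamma$, and the tags at $v_w$ are isolated in $\Gamma$. Consequently
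\begin{equation}\label{eq:orth}
\text{any two distinct edges lie in different components of $\Gamma$ or of $\Gamma'$.}
\end{equation}
Let $V$ be the set of vertices of both graphs, so that each edge has four ends in $V$.

\begin{lemma}\label{lem:rigid}
Consider permutations of $E$ and $V$ that preserve colours and incidence, but not necessarily the division of $V$ between $\Gamma$ and $\Gamma'$. Then there is $g\in\Aut(S)$ such that they send $v_z^\pm$ to $v_{g(z)}^\pm$ and $e_z$ to $e_{g(z)}$ for all $z\in I$.
\end{lemma}

\begin{proof}
We recover the letters and the words from colours and incidence. The tags are the edges with an end of valency one. The vertices $v_z^+$, $v_z^-$, $v_w$ are the ends of grid edges that carry one, two, three tags, respectively. Two poles belong to the same letter exactly when they have a common white neighbour. This recovers the letters.

Row $0$ consists of the grid edges containing a pole. Row $1$ consists of the other grid edges that share a black vertex with an edge of row $0$. The edge $(w,1,1)$ is the only edge of row $1$ at $v_w$. The edge $(w,1,i+1)$ is the only other edge of row $1$ that shares with $(w,1,i)$ a white vertex if $i$ is odd, or a black vertex if $i$ is even. Following this cycle until it closes gives the sequence $(w,1,i)$. From it we get the sequence $(w,0,i)$, whose poles spell the word $w$.
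\end{proof}

For a map $p\colon V\to\CC^*$ and $e\in E$, let $s_e,t_e$ be the values of $p$ at the black and the white end of $e$ in $\Gamma$. Define $s_e',t_e'$ in the same way in $\Gamma'$. Put
\[
T=\{p\in(\CC^*)^V\mid s_es_e'=t_et_e'\text{ for all }e\in E\}.
\]
For $p\in T$ put
\[
r_e=t_e/s_e=s_e'/t_e',\qquad \xi_p(z)=p(v_z^+)/p(v_z^-),
\]
and let $T_\xi=\{p\in T\mid\xi_p=\xi\}$. Multiplying $p$ by a constant on one component of $\Gamma$ or $\Gamma'$ preserves $T_\xi$. We call this \emph{rescaling} that component.

\begin{lemma}\label{lem:torus}
The set $T_\xi$ is non-empty if and only if $\xi$ is a solution of $S$, and then it is irreducible. If $\xi$ is admissible, the following hold.
\begin{enumerate}
\item[\rm(i)] For general $p\in T_\xi$, the numbers $r_e$ are pairwise distinct and different from $1$.
\item[\rm(ii)] The values of $p\in T_\xi$ on any one component of $\Gamma$ or $\Gamma'$ can be prescribed arbitrarily, subject only to $p(v_z^+)=\xi(z)p(v_z^-)$ if the component contains the poles of $z$.
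\end{enumerate}
\end{lemma}

\begin{proof}
To give $p\in T$ is to give one value on each component, together with numbers $r_e$ whose alternating product along every cycle of $\Gamma$ and $\Gamma'$ is $1$. On $T_\xi$ the numbers attached to tags are therefore free. The conditions on the numbers $r_{a,i}=r_{(w,a,i)}$ of a word $w$ are
\[
r_{0,2j-1}=\xi(z_j)^{\eps_j}r_{0,2j},\qquad \rho_1=\rho_2=\rho_3=1,\qquad r_{0,i}r_{2,i}=r_{1,i}r_{3,i},
\]
where $\rho_a=\prod_jr_{a,2j-1}/r_{a,2j}$. The first equations give $\rho_0=w(\xi)$, and the last give $\rho_0\rho_2=\rho_1\rho_3$. So $w(\xi)=1$ is necessary.

Suppose that $w(\xi)=1$, and choose a row $a_0\ne0$ and a column $i_0$. Prescribe all $r_{0,2j}$, and all $r_{a,i}$ with $a\ne0,a_0$ and $i\ne i_0$. The first equations determine row $0$, and $\rho_a=1$ determines $r_{a,i_0}$ for $a\ne0,a_0$. The last equations determine row $a_0$, and $\rho_{a_0}=1$ follows. Thus $T_\xi$ is isomorphic to a torus, with the prescribed numbers among its coordinates.

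Given two edges $e\neq f$, choose $a_0$ and $i_0$ to avoid both. Then $r_e$ and $r_f$ are constant multiples of coordinates. These coordinates are different unless $\{e,f\}=\{(w,0,2j-1),(w,0,2j)\}$, in which case $r_e/r_f=\xi(z_j)^{\pm1}\ne1$. This proves (i).

If a component comes from a row $a\ne0$ or from a column $i$, choose $a_0\ne a$ or $i_0\ne i$, respectively. The numbers $r_e$ on a spanning tree of the component are then free. In the component containing $v_z^\pm$, each white vertex lies on an edge whose $r_e$ is a coordinate. This proves (ii).
\end{proof}

We attach two line arrangements in the $(x,u)$-plane to $p\in T$. The arrangement $\mcA(p)$ consists of $u=0$, $u=1$ and the lines
\[
\ell_e:\ x=(1-u)s_e+ut_e\qquad(e\in E).
\]
The arrangement $\mcA'(p)$ is defined in the same way, with $(1/s_e',1/t_e')$ in place of $(s_e,t_e)$.

\begin{lemma}\label{lem:lines}
Let $\xi\in\Sol(S)$ and let $p\in T_\xi$ be general. Then the lines $\ell_e$ are non-vertical and pairwise non-parallel, and $\mcA(p)$ has no singular point on $x=0$. Distinct vertices of $\Gamma$ give distinct points of $u=0$ and $u=1$, and all other singular points of $\mcA(p)$ are nodes. The same holds for $\mcA'(p)$ and $\Gamma'$.
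\end{lemma}

\begin{proof}
As $T_\xi$ is irreducible, it suffices to satisfy each condition separately. The line $\ell_e$ meets $x=0$ at $u=1/(1-r_e)$, so Lemma \ref{lem:torus}(i) gives the assertions on vertical lines and on $x=0$. The values of $p$ at two vertices of the same colour can be made different, and so can the numbers $t_e-s_e$ for two edges. For this, use rescaling if they lie in different components, and Lemma \ref{lem:torus}(ii) with $\xi(z)\ne1$ otherwise.

If $\ell_e,\ell_f,\ell_g$ are concurrent, then
\[
D=t_e(s_f-s_g)+t_f(s_g-s_e)+t_g(s_e-s_f)=0.
\]
Suppose that the component of $g$ contains neither $e$ nor $f$. When it is rescaled by a factor tending to $0$, the number $D$ tends to $s_es_f(r_e-r_f)\ne0$. Suppose instead that the three edges lie in one component. By Lemma \ref{lem:torus}(ii) we may fix distinct values at its black vertices and regard the values at its white vertices as independent variables. Since $\Gamma$ is simple, $D$ then vanishes identically only if $e,f,g$ have a common vertex.

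The proof for $\mcA'(p)$ is the same, because $(1/t_e')/(1/s_e')=r_e$.
\end{proof}

\subsection{The arrangements}\label{sub:arr}

Let $\LL$ be the total space of $\mathcal O_{\PP^1}(2)$, with charts $(x,y)$ and $(1/x,y/x^2)$, and let $F_q$ be its fibre over $q\in\PP^1$. Its sections are the graphs of the polynomials of degree at most $2$. Two distinct sections have intersection number $2$. By automorphisms of $\LL$ we mean the maps
\[
(x,y)\mapsto\Big(\frac{ax+b}{cx+d},\ \frac{\lambda y+f(x)}{(cx+d)^2}\Big),\qquad\lambda(ad-bc)\ne0,\quad\deg f\le2.
\]
For $p\in T$ consider the sections
\[
Z_0:\ y=0,\qquad Z_1:\ y=x,\qquad C_e:\ y=f_e(x)=\frac{(x-s_e)(x-s_e')}{t_e+t_e'-s_e-s_e'}\quad(e\in E).
\]
Since $s_es_e'=t_et_e'$, the roots of $f_e(x)-x$ are $t_e$ and $t_e'$. The \emph{vertex point} of $v\in V$ is the point with $x=p(v)$ on $Z_0$ if $v$ is black, and on $Z_1$ if $v$ is white. Thus $C_e$ meets $Z_0\cup Z_1$ exactly in the vertex points of the four ends of $e$.

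Call $p$ \emph{good} if the denominators are non-zero, the vertex points are distinct, the sections are pairwise transversal, and only vertex points lie on three or more sections. This is a Zariski open condition. Indeed, the first three requirements are open, and the last one asks that the number of points common to any three sections be no larger than the number imposed by the graphs.

\begin{prop}\label{prop:good}
Let $p$ be as in Lemma \ref{lem:lines}, and let $p_\eps\in T_\xi$ be obtained by rescaling all components of $\Gamma'$ by $\eps$. For small $\eps\ne0$ the point $p_\eps$ is good. Moreover, there are disjoint closed discs $\Delta,\Delta_\eps\subset\CC^*$ over which the complement of the sections is homotopy equivalent to $\CC^2\setminus\mcA(p)$ and to $\CC^2\setminus\mcA'(p)$, respectively. In both cases, meridians of $C_e$ correspond to meridians of the line indexed by $e$.
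\end{prop}

\begin{proof}
Choose closed topological discs $\Delta,\Delta'\subset\CC^*$ whose interiors contain the $x$-coordinates of the singular points of $\mcA(p)$ and $\mcA'(p)$, respectively. The complement of each line arrangement is a fibre bundle outside its disc, so it deformation retracts onto the part over the disc.

In the coordinates $x$ and $u=y/x$, the sections $Z_0,Z_1$ are $u=0$ and $u=1$, and $C_e$ is
\[
u=\frac{(x-s_e)(1-\eps s_e'/x)}{(r_e-1)(s_e-\eps t_e')}.
\]
Over $\Delta$ this is a holomorphic family which at $\eps=0$ is the line $\ell_e$. In the coordinate $x'=\eps/x$, over $\Delta'$, it is a holomorphic family which at $\eps=0$ is $u=(s_e'x'-1)/(r_e-1)$. This is the line $x'=(1-u)/s_e'+u/t_e'$ of $\mcA'(p)$.

For small $\eps$ the discs $\Delta$ and $\Delta_\eps=\{\eps/x'\mid x'\in\Delta'\}$ are disjoint. Over each of them the vertex points persist as ordinary singular points, and the remaining nodes persist as nodes. Hence both families are topologically trivial. Every pair of sections other than $Z_0,Z_1$ meets once over each disc, and therefore nowhere else. The sections $Z_0,Z_1$ meet only over $0$ and $\infty$. So $p_\eps$ is good.
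\end{proof}

Let $p$ be good, and let $q\in\PP^1$ be a point over which no two sections meet. Apply an automorphism of $\LL$ that sends $q$ to $\infty$ and $C_{e_{z_0}}$ to $y=0$. The sections become graphs in $\CC^2$ of polynomials with pairwise distinct coefficients of $x^2$. Let $\mcC(p,q)\subset\PP^2$ be the union of their closures and the line at infinity $L_\infty$. It is well defined up to projective equivalence, and
\begin{equation}\label{eq:complement}
\PP^2\setminus\mcC(p,q)\cong\LL\setminus\Big(F_q\cup Z_0\cup Z_1\cup\bigcup_{e\in E}C_e\Big).
\end{equation}
Its combinatorial type does not depend on $(p,q)$, and we denote it by $\Comb(S)$:
\begin{enumerate}
\item $L_\infty$ and $C_{e_{z_0}}$ are lines meeting at a node. The other components are smooth conics.
\item $L_\infty$ and all the conics pass through one point, where any two of them have intersection number $2$.
\item The singular points in $\CC^2$ are ordinary. They are the vertex points, with the incidences given by the graphs, and nodes.
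\end{enumerate}
Its degree is
\begin{equation}\label{eq:degree}
2(|E|+2)=16\|S\|+6|I|+6|W|+4\le25\|S\|+4.
\end{equation}

\section{The realization space}\label{sec:realization}

Let $\mcR$ be the realization space of $\Comb(S)$. For $\xi\in\Sol(S)$, let $\mcR_\xi\subset\mcR$ consist of the curves projectively equivalent to some $\mcC(p,q)$ with $p\in T_\xi$.

\begin{prop}\label{prop:real}
\begin{enumerate}
\item[\rm(i)] The sets $\mcR_\xi$ are non-empty and connected, and they cover $\mcR$.
\item[\rm(ii)] If $\xi,\eta$ lie in one orbit of $G_S^0$, then $\mcR_\xi=\mcR_\eta$.
\item[\rm(iii)] If $\xi,\eta$ lie in one orbit of $G_S$, then for every $\mcC\in\mcR_\xi$ there is $\mcC'\in\mcR_\eta$ with $\PP^2\setminus\mcC\cong\PP^2\setminus\mcC'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:torus} and Proposition \ref{prop:good}, the allowed pairs $(p,q)$ form a non-empty Zariski open subset of the irreducible variety $T_\xi\times\PP^1$. The curve $\mcC(p,q)$ can locally be chosen to depend continuously on $(p,q)$, and $\mathrm{PGL}_3(\CC)$ is connected. Hence $\mcR_\xi$ is non-empty and connected.

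Let $\mcC\in\mcR$, and label its components and singular points according to $\Comb(S)$. Take $L_\infty$ as the line at infinity, with the point of tangency in the vertical direction. The other components are then graphs of polynomials of degree at most $2$. Their coefficients of $x^2$ are distinct, because of the prescribed contacts at infinity. So they are sections of $\LL$, no two of which meet over $\infty$.

The sections $Z_0,Z_1$ meet in two distinct points. Hence an automorphism of $\LL$ takes them to $y=0$ and $y=x$. Let $q$ be the image of $\infty$, and let $p(v)\in\CC^*$ be the new $x$-coordinate of the point labelled $v$. If $C_e$ is now $y=f(x)$, then
\[
f(x)=a(x-s_e)(x-s_e'),\qquad f(x)-x=a(x-t_e)(x-t_e')
\]
for some $a\ne0$. Comparing coefficients gives $p\in T$ and $f=f_e$. The point $p$ is good, and $\xi_p$ is admissible because the poles give distinct points. Thus $\mcC\in\mcR_{\xi_p}$.

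(ii), (iii) The automorphism $(x,y)\mapsto(1/x,y/x^2)$ preserves $Z_0$ and $Z_1$ and replaces $p$ by $1/p$. Hence $\mcR_\xi=\mcR_{1/\xi}$. If $g\in\Aut(S)$ and $p\in T_\xi$, then $p\circ g\in T_{\xi\circ g}$ defines the same set of sections as $p$, with permuted labels. By \eqref{eq:complement}, the curves $\mcC(p,q)$ and $\mcC(p\circ g,q)$ have isomorphic complements. If $g$ fixes $z_0$, the same section becomes a line in both curves, so they are projectively equivalent.
\end{proof}

\section{Linking numbers}\label{sec:linking}

We now recover $\xi_p$ from the embedded topology of $\mcC(p,q)$. For $e\in E$, let $\partial e\in\ZZ^V$ be the sum of the two black ends of $e$ minus the sum of its two white ends. Then $T$ is the character group of $\ZZ^V/\langle\partial e\mid e\in E\rangle$. Since $S$ has finitely many solutions, the homomorphism $p\mapsto\xi_p(z)$ on $T$ has finite order. So for each letter $z$ there are integers $k\ge1$ and $c_e$ such that
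\begin{equation}\label{eq:relation}
\sum_{e\in E}c_e\,\partial e=k(v_z^+-v_z^-).
\end{equation}

Let $O_0,O_\infty$ be the points of $Z_0\cap Z_1$ over $0$ and $\infty$. A \emph{basic loop} goes from $O_\infty$ to $O_0$ in $Z_0$ and returns in $Z_1$, avoiding $F_q$ and the vertex points. We write $\lk(\gamma,C_e)$ for the linking number of a loop $\gamma$ with $C_e$ in $\LL\setminus F_q\cong\CC^2$. It is the winding number of an equation of $C_e$ along $\gamma$.

\begin{lemma}\label{lem:link}
For every basic loop $\gamma$ and every relation \eqref{eq:relation},
\[
\xi_p(z)=\exp\Big(\frac{2\pi\sqrt{-1}}{k}\sum_{e\in E}c_e\lk(\gamma,C_e)\Big).
\]
\end{lemma}

\begin{proof}
Adding the coefficients of the white vertices in \eqref{eq:relation} gives $\sum c_e=0$. Hence $\Phi=\prod_e(y-f_e(x))^{c_e}$ is a rational function on $\LL$ with divisor $\sum c_eC_e$, and
\[
\int_\gamma d\log\Phi=2\pi\sqrt{-1}\sum_ec_e\lk(\gamma,C_e).
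\]
By \eqref{eq:relation}, the function $\Phi$ is constant on $Z_1$. On $Z_0$ it is a constant multiple of $\theta^k$, where $\theta=(x-p(v_z^+))/(x-p(v_z^-))$. As $\theta(O_\infty)=1$ and $\theta(O_0)=\xi_p(z)$, the integral is $k$ times a logarithm of $\xi_p(z)$.
\end{proof}

\begin{prop}\label{prop:top}
If a curve in $\mcR_\xi$ and a curve in $\mcR_\eta$ have the same embedded topology, then $\xi$ and $\eta$ lie in one orbit of $G_S^0$.
\end{prop}

\begin{proof}
Let $h$ be a homeomorphism between the two pairs. It preserves $L_\infty$, the only line tangent to the conics, and hence also the other line $C_{e_{z_0}}$. Only $Z_0$ and $Z_1$ contain more than four affine points of multiplicity at least $3$. Of these two, only $Z_0$ contains an affine point of multiplicity greater than $3$. So $h$ preserves $Z_0$ and $Z_1$, and it induces permutations of $E$ and $V$ as in Lemma \ref{lem:rigid}. The resulting $g\in\Aut(S)$ fixes $z_0$. These permutations carry a relation \eqref{eq:relation} for $z$ to one for $g(z)$.

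The map $h$ preserves the orientation of $\PP^2$ and acts on $H_2(\PP^2)$ by $\pm1$. It therefore preserves the orientations of all components, or reverses all of them. So it multiplies all linking numbers by the same sign. The image of a basic loop is a basic loop, up to direction and base point. By Lemma \ref{lem:link}, $\eta(g(z))=\xi(z)^{\pm1}$ for all $z$, with a sign independent of $z$.
\end{proof}

Since the embedded topology is constant on each connected component of $\mcR$, Propositions \ref{prop:real} and \ref{prop:top} give the following.

\begin{cor}\label{cor:components}
The map $\xi\mapsto\mcR_\xi$ induces a bijection from $\Sol(S)/G_S^0$ onto the set of connected components of $\mcR$. Curves in different components form Zariski pairs.
\end{cor}

\section{Fundamental groups}\label{sec:groups}

We first treat the line arrangements of Lemma \ref{lem:lines}, by an argument in the style of Oka and Sakamoto \cite{OS}. The meridians of an irreducible curve are understood to form a full conjugacy class.

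Put $M=\CC^2\setminus\mcA(p)$, and let $K$ be the kernel of the homomorphism $\pi_1(M)\to\pi_1(\CC\setminus\{0,1\})$ induced by $u$. By the Zariski--van Kampen theorem, $K$ is the image of the group of a general fibre $u=u_0$. In particular, it is generated by a set of meridians containing one for each line $\ell_e$. Every loop in $\CC\setminus\{0,1\}$ can be lifted, after a small perturbation, to a loop running alongside $\ell_e$. Hence for every meridian $\mu$ of $\ell_e$,
\begin{equation}\label{eq:centralizer}
\pi_1(M)=K\cdot Z(\mu),
\end{equation}
where $Z(\mu)$ is the centralizer of $\mu$.

\begin{lemma}\label{lem:commute}
If $e,f$ lie in different components of $\Gamma$, then every meridian of $\ell_e$ commutes with every meridian of $\ell_f$ in $\pi_1(M)$. The same holds for $\Gamma'$ and $\mcA'(p)$.
\end{lemma}

\begin{proof}
Let $E_1$ be the edge set of the component of $e$, and let $E_2=E\setminus E_1$. Fix a general $u_0$. Apply the shear $x\mapsto x+\lambda(u-u_0)$ to the lines indexed by $E_1$, leaving the others in place. At $\lambda=0$ the two families of lines cross only in affine nodes. So the combinatorial type of the arrangement, completed by the line at infinity, is unchanged for all but finitely many $\lambda$. We may therefore assume that $|\lambda|$ is large.

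Use the coordinates $x$ and $v=\lambda(u-u_0)$. As $\lambda\to\infty$, the line $\ell_g$ tends to $x=a_g+v$ for $g\in E_1$, and to $x=a_g$ for $g\in E_2$. Here the numbers $a_g=(1-u_0)s_g+u_0t_g$ are distinct. Over a large fixed disc in the $v$-plane we thus have a small perturbation of two families of parallel lines. The group of this part of $M$ is a direct product of two free groups, generated by meridians of the two families. It maps onto $K$, because this part contains a general fibre and lies over a disc in $\CC\setminus\{0,1\}$.

Hence $K=K_1K_2$, where $K_1$ and $K_2$ commute and $K_i$ contains a meridian of each line indexed by $E_i$. By \eqref{eq:centralizer}, all meridians of such a line are conjugate under $K$. So all of them lie in $K_i$.
\end{proof}

\begin{prop}\label{prop:abelian}
For every $\mcC\in\mcR$, the group $\pi_1(\PP^2\setminus\mcC)$ is free abelian of rank $|E|+2$.
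\end{prop}

\begin{proof}
By Proposition \ref{prop:real}(i), we may take $\mcC=\mcC(p_\eps,q)$ with $p_\eps$ as in Proposition \ref{prop:good} and $q\notin\Delta\cup\Delta_\eps$. The group $\Pi=\pi_1(\PP^2\setminus\mcC)$ is generated by the group of any general fibre of the projection to $\PP^1$ in \eqref{eq:complement}. So Proposition \ref{prop:good} gives surjections
\[
\pi_1(\CC^2\setminus\mcA(p))\to\Pi,\qquad\pi_1(\CC^2\setminus\mcA'(p))\to\Pi.
\]
Each maps the meridians of the line indexed by $e$ onto the meridians of $C_e$. By \eqref{eq:orth} and Lemma \ref{lem:commute}, every meridian of $C_e$ commutes with every meridian of $C_f$ whenever $e\ne f$.

Let $\mu_e$ $(e\in E)$ be meridians generating $K$. The image of $\mu_e$ in $\Pi$ commutes with the image of $K$, and hence is central by \eqref{eq:centralizer}. Now take a general fibre close to the node $O_0$ of $Z_0\cup Z_1$. Its group is generated by meridians of the curves $C_e$ and by two local meridians at this node. The former are central in $\Pi$, and the latter two commute. So $\Pi$ is abelian. As $\mcC$ has $|E|+3$ components and contains a line, $\Pi=H_1(\PP^2\setminus\mcC)\cong\ZZ^{|E|+2}$.
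\end{proof}

\begin{proof}[Proof of the existence statements in Theorem \ref{thm:main}]
For the systems of Lemmas \ref{lem:log} and \ref{lem:linear}, the type $\Comb(S)$ satisfies (a) and (b) by Corollary \ref{cor:components} and Proposition \ref{prop:abelian}. For the second system it also satisfies (c), by Proposition \ref{prop:real}(iii). By \eqref{eq:degree}, the degrees are at most $76m+32$ and $O(N)$, respectively.
\end{proof}

\section{Lower bounds for the degree}\label{sec:bounds}

All implied constants in this section are absolute.

\subsection{The number of components}

\begin{prop}\label{prop:bezout}
The realization space of a combinatorial type of conic-line arrangements of degree $d$ has at most $2^{O(d)}$ connected components.
\end{prop}

\begin{proof}
Number the components $C_1,\dots,C_n$. The coefficients of their equations give a point of $\CC^{3d}$. The arrangements of a given numbered type form a locally closed set $\widetilde\mcR\subset\CC^{3d}$, which maps onto the realization space.

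The \emph{profile} of a singular point $P$ is the function $(k,l)\mapsto(C_k\cdot C_l)_P$ on pairs of distinct indices. The degrees being fixed, the numbered type is given by the multisets of profiles of the points of $C_i\cap C_j$, for all $i\ne j$. Suppose that two arrangements differ at the pair $i,j$. At most eight profiles are involved, and any two distinct ones differ at some pair of indices. Hence the arrangements already differ on a set of at most $2+2\binom82=58$ components.

Thus $\widetilde\mcR$ is an intersection of preimages of the corresponding sets for subarrangements with at most $58$ components. There are only finitely many numbered types of this size. So $\widetilde\mcR$ is Zariski open in a set defined by polynomials of degree at most $D$, for an absolute constant $D$. That set is also defined by $3d+1$ general linear combinations of these polynomials. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, the number of irreducible components of an intersection of hypersurfaces is at most the product of their degrees. This gives the bound $D^{3d+1}$.
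\end{proof}

\subsection{Arrangements with a given complement}

\begin{prop}\label{prop:models}
Let $\mcC$ be a conic-line arrangement with $n$ components such that $\pi_1(\PP^2\setminus\mcC)$ is abelian. The conic-line arrangements whose complements are isomorphic to $\PP^2\setminus\mcC$ have $O(n)$ embedded topological types.
\end{prop}

If the complement of a plane curve has abelian group, so does the complement of any union of its components. Such a curve therefore contains
\begin{equation}\label{eq:forbidden}
\text{no three concurrent lines, no three conics of a pencil, and no conic with two of its tangent lines.}
\end{equation}
Indeed, in the first two cases the pencil gives a surjection of the group onto a free group of rank $2$. In the third case the pencil spanned by the conic and the pair of tangents contains a double line, and it gives a surjection onto $\ZZ*\ZZ/2$.

We use the following classical facts on Cremona maps \cite{Alb}. Points may be infinitely near, and such a point lies on a curve if it lies on its strict transform. The multiplicities of the base points of a map of degree $\delta\ge2$ satisfy
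\[
\sum m_P=3\delta-3,\qquad\sum m_P^2=\delta^2-1,\qquad m_P+m_Q\le\delta\quad(P\ne Q).
\]
The image of an irreducible curve $B$ has degree $\delta\deg B-\sum m_P\operatorname{mult}_PB$, the value $0$ meaning that $B$ is contracted. A quadratic map is determined by its three base points, up to a projective transformation of the target. These points are not collinear, and the contracted curves are the lines through two of them. There are three kinds of quadratic maps.
\begin{enumerate}
\item[I.] $P_1,P_2,P_3$ are proper points.
\item[II.] $P_1,P_3$ are proper, and $P_2$ is infinitely near $P_1$. The contracted lines are $\ell=P_1P_2$ and $\ell'=P_1P_3$.
\item[III.] $P_2$ is infinitely near $P_1$, and $P_3$ is infinitely near $P_2$. The contracted line is $\ell=P_1P_2$.
\end{enumerate}
We count maps up to projective transformations of the target.

\begin{lemma}\label{lem:quadratic}
Let $\mcD$ be a plane curve with $n$ components, each of degree at most $4$, whose complement has abelian group. Consider the quadratic maps $\psi$ that take $\PP^2\setminus\mcD$ isomorphically onto the complement of a conic-line arrangement. These arrangements have $O(n)$ embedded topological types.
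\end{lemma}

\begin{proof}
The lines contracted by $\psi$ are components of $\mcD$. Suppose first that $\mcD$ consists of lines, so that it is nodal by \eqref{eq:forbidden}. Nodal arrangements of $n$ numbered lines form a connected family. Hence the resulting curves lie in at most five connected equisingular families: kind I, kind II with $P_3$ a node or not, and kind III with $P_1$ a node or not.

Otherwise fix a component $B$ of degree $b\ge2$. Its multiplicities $\mu_i$ at the points $P_i$ satisfy $\mu_i\le b-1$ and $\mu_1+\mu_2+\mu_3\ge2b-2$. So at least two base points lie on $B$.

Suppose that two proper base points lie on $B$. There are at most $n$ choices for the line joining them, and then at most $6$ for the two points. Each of them lies on at most one further line of $\mcD$, which leaves at most three choices for $\psi$. This gives $O(n)$ maps.

In the remaining case $\psi$ is of kind II or III and $P_1,P_2\in B$. For kind II we also have $P_3\notin B$. If $b=2$, then $\ell$ is tangent to $B$ at $P_1$, and it is unique by \eqref{eq:forbidden}. If $b\ge3$, then $\mu_1$ is the largest of three numbers with sum at least $4$, so $P_1$ is a singular point of $B$. In both cases there are $O(1)$ choices for $P_1$, $\ell$ and $P_2$, and for $\ell'$ in kind II. Fix these choices, and let $Y$ be the blow-up of $P_1$ and $P_2$.

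The point $P_3$ lies on a fixed component $\Lambda$ of the total transform of $\mcD$ in $Y$, namely the strict transform of $\ell'$ or the exceptional curve of $P_2$. This curve meets the other components in $O(n)$ points. Any two of its remaining points are related by a diffeomorphism of $Y$ that preserves all the components and is holomorphic near the first point. This diffeomorphism lifts to the blow-ups at the two points. It matches the curves contracted by the two maps, so it descends to a homeomorphism between the resulting pairs. Hence we get $O(n)$ topological types.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
Put $U=\PP^2\setminus\mcC$. All the arrangements in question have $b_1(U)+1=n$ components. By Proposition \ref{prop:bezout} there are finitely many topological types for each $n$, so we may assume that $n$ is large. An isomorphism of $U$ onto the complement of a conic-line arrangement is a Cremona map $\varphi$, and we may assume that its degree $\delta$ is at least $2$. Every component $C$ of $\mcC$ is contracted, or is mapped to a line or a conic. Hence
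\begin{equation}\label{eq:weight}
\sum_{P\in C}m_P\ge\delta\deg C-2.
\end{equation}

\emph{Step 1: $\delta<20$.} Suppose that $\delta\ge20$, and give each base point the weight $m_P/\delta$. The weights have sum less than $3$, and their squares have sum less than $1$. By \eqref{eq:weight}, each line of $\mcC$ has weight at least $0.9$, and each conic at least $1.9$. A point lies on at most two lines, so there are at most six lines.

Call a point heavy if its weight is at least $10^{-4}$, and light otherwise. There are fewer than $30000$ heavy points. As $n$ is large, some $40$ conics contain exactly the same heavy points. By \eqref{eq:forbidden} these are at most three points, so their total weight is less than $\sqrt3<1.8$. The light points on each of the $40$ conics thus have weight greater than $0.1$. Two conics share at most four points, so the total weight exceeds
\[
40\cdot0.1-\tbinom{40}{2}\cdot4\cdot10^{-4}>3,
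\]
a contradiction.

\emph{Step 2: reduction to quadratic maps.} The case $\delta=2$ is covered by Lemma \ref{lem:quadratic}, so let $3\le\delta<20$. There are at most $54$ base points. Each line of $\mcC$ contains one by \eqref{eq:weight}, so there are at most $108$ lines. Hence at least $2^{-55}n$ conics contain exactly the same set $\Sigma$ of base points. By \eqref{eq:forbidden}, $|\Sigma|\le3$. We have $\sum_{P\in\Sigma}m_P\ge2\delta-2$ and $m_P+m_Q\le\delta$. This forces $|\Sigma|=3$ and $\delta\le4$. The multiplicities on $\Sigma$ are $(2,1,1)$ if $\delta=3$, and $(2,2,2)$ if $\delta=4$.

Since two conics share at most four points, counting pairs of conics shows that only $O(1)$ points lie on at least $2^{-55}n$ conics. So there are $O(1)$ choices for $\Sigma$ and its multiplicities. Fix one. As $\Sigma$ lies on a smooth conic, it is the set of base points of a quadratic map $\sigma$. The map $\psi=\varphi\circ\sigma^{-1}$ has degree $2\delta-\sum_{P\in\Sigma}m_P=2$.

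If all lines contracted by $\sigma$ belong to $\mcC$, then $\sigma$ maps $U$ isomorphically onto the complement of a curve with $n$ components of degree at most $4$. Lemma \ref{lem:quadratic} then gives $O(n)$ types.

\emph{Step 3: $\sigma$ contracts a line $L\not\subset\mcC$.} The map $\varphi$ does not contract $L$. So $\delta=3$, and $L$ joins the two simple points of $\Sigma$. The double point $P_0$ of $\Sigma$ is a proper point off $L$. The conics $L+\ell$ with $P_0\in\ell$ belong to the net defining $\sigma$. Hence $\sigma$ maps the pencil of lines through $P_0$ to the pencil of lines through the point $Q=\sigma(L)$, and it maps $L$ birationally to the exceptional curve of $Q$.

A general line through $P_0$ is mapped to a line by $\varphi$, so $Q$ is a base point of $\psi$. Its exceptional curve is not contracted by $\psi$, so no base point is infinitely near $Q$. Therefore $\psi$ contracts one line missing $Q$ and one or two lines through $Q$, and these lines determine $\psi$.

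A line contracted by $\psi$ is either one of the at most three lines contracted by $\sigma^{-1}$, or the image of a component of $\mcC$. In the second case, if the line passes through $Q$, that component is one of the at most two lines of $\mcC$ through $P_0$. So there are at most $n+3$ choices for the line missing $Q$, and $O(1)$ choices for the others. This gives $O(n)$ maps and completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Consider a type of degree $d$. If it satisfies (a), then $N\le2^{O(d)}$ by Proposition \ref{prop:bezout}. If it satisfies (a), (b) and (c), then there are $N$ arrangements with pairwise different embedded topology whose complements are isomorphic and have abelian group. They have at most $d$ components, so $N=O(d)$ by Proposition \ref{prop:models}.
\end{proof}

\end{document}
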